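\documentclass[preprint,aps,amsfonts]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\ue}{\mathbf e}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Lifetime of the conserved quantities of a one-dimensional Bose gas in an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the rate at which an external potential $V$ destroys the conserved quantities of the Lieb-Liniger gas. For a family of charges that determines the even part of the rapidity distribution, we construct dressed charges whose drift per particle is at most of order $\|V'\|_\infty(1+t)/c$. The bound holds for every repulsion $c$ and every state of bounded energy per particle, uniformly in the particle number and the length. After release into a cosine potential of amplitude $A$ and wave number $\omega$, memory of the initial state therefore lasts at least until times of order $c/(A\omega)$. At large $c$ and small $A$ we also obtain the oscillation of the charges, which is linear in $A$ with frequencies independent of $A$. An explicit resonance shows that the time $c/A$ cannot be improved in this generality.
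\end{abstract}

\maketitle

\section{Introduction}

The quantum Newton's cradle of Kinoshita et al.~\cite{weiss} showed that a trapped one-dimensional Bose gas can undergo thousands of collisions without thermalizing. The usual explanation invokes the conserved charges of the Lieb-Liniger model \cite{ll} and the generalized Gibbs ensemble built on them \cite{rigol}. A trap, however, spoils these conservation laws. Brandino, Caux and Konik \cite{bck} followed three charges numerically for fourteen particles released into a cosine potential. The charges oscillated with an amplitude roughly proportional to that of the potential, at a frequency independent of it. They suggested that even a strong potential might thermalize the gas only slowly if its wavelength is long.

The same authors later found nearly conserved combinations of the charges on the low energy states of a finite system \cite{kam}. The number of charges needed grows with the system size. For large systems in slowly varying potentials, generalized hydrodynamics \cite{dy} predicts long-lived nonthermal states \cite{cbm,cddky} and eventual thermalization by diffusion \cite{bddd}, and the golden rule gives estimates of relaxation rates \cite{fgr}. These approaches assume local equilibration. Rigorous lifetimes uniform in the volume are known for lattice models with special spectra \cite{adhh} or special perturbations \cite{sm}, but their proofs use bounded local interactions. Does the trapped continuum gas have quasi-conserved quantities at every size and in every state? If so, what sets their lifetime?

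To answer these questions we consider $N$ bosons on a ring of length $L$, with $2m=\hbar=1$, $0<c<\infty$, and
\begin{equation}
H=H_{LL}+\hat V,\qquad H_{LL}=-\sum_{j}\partial_j^2+2c\sum_{i<k}\delta(x_i-x_k).
\end{equation}
A hat denotes the sum over particles, $\hat V=\sum_jV(x_j)$. The potential is smooth and periodic, and we add a constant so that $V\ge0$. In the quench of Ref.~\cite{bck}, $V=A(1+\cos\omega x)$ and the initial state is the ground state of a parabolic trap. We allow any normalized initial state of finite energy, write $\langle\cdot\rangle_t$ for expectations at time $t\geq 0$, and set
\begin{equation}
\varepsilon=1+\langle H\rangle_0/N+\|V'\|_\infty .
\end{equation}

Let $Q_f$ be the charge with eigenvalue $\sum_jf(\lambda_j)$ on the Bethe state with rapidities $\lambda_j$. We take
\begin{equation}\label{f}
f(\lambda)=\int \tilde f(a)\cos(a\lambda)\,da,\qquad \tilde f\in C_c^\infty(-\ell,\ell)\ \text{real},
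\end{equation}
where $\ell$ is any fixed length. These are smeared versions of the quasi-local charges of Refs.~\cite{emp,pk}. Such $f$ are dense among the even continuous functions vanishing at infinity, so the $Q_f$ determine the even part of the rapidity distribution. For the cosine potential our main result, Theorem~\ref{main}, gives
\begin{equation}\label{cos}
\frac1N\big|\langle Q_f\rangle_t-\langle Q_f\rangle_0\big|\le C_f\,A+C_f\,\varepsilon\,\frac{A\omega}{c}\,(1+t)
\end{equation}
whenever $L\ge4\ell$, with $C_f$ depending only on $f$. For suitably dressed charges the first term is absent, so $A$ need not be small.

The product $A\times1/c$ appears because the gas is integrable both at $A=0$ and at $c=\infty$ \cite{gir}. For spin chains it is known that a sum of integrable deformations breaks integrability only at second order \cite{sm}. Here we expand in neither parameter. We instead apply a function of the one-body Hamiltonian $h=p^2+V$, $p=-i\partial$, to the Bethe wave function continued beyond its ordered sector. The resulting operator is conserved in both limits, and its time derivative can be estimated by the energy.

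In Section II we construct the dressed charges and establish their static properties. In Section III we prove the lifetime bound, compute the oscillation of the charges, and show that the bound is attained. Section IV discusses the results and what they leave open.

\section{Static properties of the charges in the one-body potentials}

We identify a bosonic wave function with its restriction to ordered configurations, normalized there. On the sector $x_1<\dots<x_N<x_1+L$, the Bethe states are proportional to
\begin{equation}\label{bethe}
\Phi(x)=\prod_{i<k}(\partial_k-\partial_i+c)\,\det\big[e^{i\lambda_ax_b}\big].
\end{equation}
The real solutions of the Bethe equations give an orthogonal eigenbasis of $H_{LL}$ \cite{dorlas}. Formula (\ref{bethe}) makes sense on all of $\R^N$. There it obeys $\Phi(x_1,\dots,x_N)=\Phi(x_2,\dots,x_N,x_1+L)$ and the exchange relations
\begin{equation}\label{ex}
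(D_j-c)\Phi\ \text{ is odd under } s_j,
\end{equation}
where $D_j=\partial_{j+1}-\partial_j$ and $s_j$ swaps $x_j$ with $x_{j+1}$. We write $\int_\partial$ for the integral over ordered configurations with one coincident pair $x_j=x_{j+1}=y$. Thus $\langle H_{LL}\rangle=\|\nabla\psi\|^2+c\int_\partial|\psi|^2$.

We first explain why we use (\ref{f}) instead of the polynomial charges $Q_n$, with eigenvalues $\sum_j\lambda_j^n$. These are known to diverge after an interaction quench \cite{kormos}. A parabolic trap is already enough to make all but a few of them infinite.

\begin{proposition}\label{div}
Let $N\ge2$, and let $U$ be a bounded potential that is smooth, with $U''\ne0$, on some interval. In every eigenstate of $H_{LL}+\hat U$, $\langle Q_n\rangle=\infty$ for all even $n\ge12$.
\end{proposition}

\begin{proof}
Otherwise $\langle Q_{12}\rangle<\infty$, and $(\sum\lambda_j^2)^6\le N^5\sum\lambda_j^{12}$ puts the eigenstate $\psi$ in the domain of $H_{LL}^3$. Then both $\psi$ and $\hat U\psi=(E-H_{LL})\psi$ lie in the domain of $H_{LL}^2$.

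Consider a configuration with all particles in the interval and a single coincidence. By elliptic regularity, both functions are smooth up to the boundary nearby. Each obeys $(D_j-c)\phi=(D_j-c)\Delta\phi=0$ on the boundary, and hence the higher boundary condition $(D_j-c)D_j^2\phi=0$ \cite{davies}. On the boundary $D_j\hat U=D_j^3\hat U=0$ and $D_j^2\hat U=2U''(y)$, so
\[
0=(D_j-c)D_j^2(\hat U\psi)=4c\,U''(y)\,\psi .
\]
Thus $\psi$ and its normal derivative vanish on an open piece of the boundary. Unique continuation gives $\psi=0$, a contradiction.
\end{proof}

We next express the continued function $\Phi$ in terms of the physical one. For this we work with $n$ particles on the line. Let $\cC_n=\{x_1<\dots<x_n\}$, with indicator $\chi$, and define
\begin{equation}\label{S}
S_{ik}=\frac{\partial_k-\partial_i-c}{\partial_k-\partial_i+c},\qquad
(S_{ik}\Phi)(x)=\Phi(x)-2c\int_0^\infty e^{-cu}\,\Phi(x+u\ue_i-u\ue_k)\,du .
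\end{equation}
This unitary moves particle $i$ only to the left and particle $k$ only to the right. Since $S_{ik}S_{ki}=1$, the operators $T_j=s_jS_{j,j+1}$ generate a unitary representation $w\mapsto T_w$ of the permutation group. Relation (\ref{ex}) says that $T_j\Phi=\Phi$. For $\psi\in L^2(\cC_n)$, extended by zero, put $\cE\psi=\sum_wT_w\psi$.

Part (a) below is the known Plancherel theorem for the repulsive gas \cite{gaudin}, and (b) rests on Gutkin's integral form of (\ref{ex}) \cite{gutkin}. We include short proofs.

\begin{lemma}\label{ext}
(a) $\chi\cE\psi=\psi$, and $\cE/\sqrt{n!}$ is unitary onto the square-integrable solutions of (\ref{ex}).

(b) Let $\Omega=\prod_i(a_i,b_i)$, where the sequences $a_i$ and $b_i$ are nondecreasing and may take infinite values. A locally bounded solution of (\ref{ex}) that vanishes on $\Omega\cap\cC_n$ vanishes on $\Omega$. In particular, $\cE\psi$ on $\Omega$ depends only on $\psi$ on $\Omega\cap\cC_n$.
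\end{lemma}

\begin{proof}
We begin with (b). If $r=x_j-x_{j+1}>0$, integrating (\ref{ex}) from $x$ to $s_jx$ gives
\[
\Phi(x)=\Phi(s_jx)-c\int_0^r\Phi(x^u)\,du,\qquad x^u=x+u(\ue_{j+1}-\ue_j).
\]
If $x\in\Omega$, the segment lies in $\Omega$, and $|x^u|^2=|x|^2-2u(r-u)$. Let $M$ be the essential supremum of $e^{-\beta|x|^2}|\Phi|$ on the intersection of $\Omega$ with a ball centered at the origin. Fewer than $n^2$ such swaps sort any point. Hence $M\le n^2c\sqrt{\pi/2\beta}\,M$, and $M=0$ for large $\beta$. The last assertion follows for bounded $\psi$, and then by density.

For (a), note that $T_w$ is the product of the $S_{ik}$ over the pairs $i<k$ inverted by $w$, followed by the permutation $w$. If $w\ne1$, choose an inverted pair with $k-i$ maximal. No pair $(i',i)$ or $(k,k')$ is then inverted. So particle $i$ moves only left and particle $k$ only right, and their order cannot be reversed. Thus $\chi T_w\chi=0$, which gives $\chi\cE=1$ and $\cE^\dagger\cE=n!$. By (b), every bounded square-integrable solution equals $\cE\chi\Phi$. These solutions are dense, because each $T_w$ preserves boundedness.
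\end{proof}

The factor $\sqrt{n!}$ is too large for our purposes, but we will only need to move one particle out of order. For $x\in\cC_{n-1}$ and $z,y\in\R$, define
\begin{align}
\Phi_j(z;x)&=(\cE\psi)(x_1,\dots,x_{j-1},z,x_j,\dots,x_{n-1}),\nonumber\\
(R_y\psi)(z;x)&=\Phi_j(z;x)\quad\text{when }x_{j-1}<y<x_j ,
\end{align}
with $x_0=-\infty$ and $x_n=+\infty$. Both are regarded as elements of $L^2(\R\times\cC_{n-1})$. The map $R\psi=\Phi_1$ is the Zamolodchikov-Faddeev annihilation operator in position space \cite{ctw}. The key fact is that it commutes with a potential up to an error of order $1/c$, polynomial in $n$.

\begin{lemma}\label{slot}
We have $\|R_y\|^2\le n$ and $\|\Phi_j\|^2\le(n+1)\|\psi\|^2$. If $W$ is real and $W'$ is bounded with compact support, then
\begin{equation}\label{WR}
\|\hat WR_y-R_y\hat W\|\le2\min\big(n^2\|W'\|_\infty/c,\ n^{3/2}\|W\|_\infty\big).
\end{equation}
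\end{lemma}

\begin{proof}
We treat $R$ first. Lemma~\ref{ext}(a), applied to the last $n-1$ variables, gives $n!\|\psi\|^2=(n-1)!\|R\psi\|^2$. So $\|R\|^2=n$, which also yields the second bound in (\ref{WR}) for $R$.

For the first bound, use the coset decomposition
\[
\sum_wT_w=\sum_{k=1}^n\sum_{w'}T_{w'}\,T_1\cdots T_{k-1},
\]
where $w'$ permutes the last $n-1$ slots. This splits $R$ as $\sum_kR_k$. Fix $k$, and write the arguments of $\psi$ as $(\xi,z,\eta)$, with $\xi\in\R^{k-1}$. Up to a relabeling, $T_1\cdots T_{k-1}$ is the Fourier multiplier $\cS=\prod_{i<k}S_{ik}$. It is symmetric in $\xi$, so it commutes with the $T$'s acting on $\xi$. By Lemma~\ref{ext}(a),
\[
U_k=\chi_\xi\,\cS\,\cE_\xi
\]
is unitary on $L^2(\cC_{k-1}\times\R)$. The subscripts indicate action on $\xi$ alone, and $\eta$ is a spectator.

The operator $U_k$ preserves the subspace of functions supported in $\{\xi_i\le a\}$. Indeed, by Lemma~\ref{ext}(b), the extension of such a function vanishes on $\{\xi_l>a\text{ for all }l\ge i\}$, and by (\ref{S}) this remains true after applying $\cS$. Likewise $U_k$ preserves support in $\{z\ge a\}$. In particular $U_k\psi$ is supported where $(\xi,\eta)$ is ordered.

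The sum of the $T$'s over permutations of $\xi$ sends both $\cS\psi$ and $U_k\psi$ to $\cS\cE_\xi\psi$. Hence the larger sum over $w'$ also takes the same value on both. Restricting to ordered $(\xi,\eta)$ and using $\chi\cE=1$ gives $R_k\psi=U_k\psi$.

A unitary $U$ that maps the range of a projection $P$ into itself satisfies $U^\dagger PU\ge P$. Therefore
\[
U_k^\dagger1_{\xi_i>a}U_k\le1_{\xi_i>a},\qquad U_k^\dagger1_{z>a}U_k\ge1_{z>a}.
\]
Write $W(x)=\text{const}+\int W'(a)1_{x>a}\,da$ and $Y=z-\sum_i\xi_i$. For compactly supported $\phi$, these inequalities give
\[
\big|\langle\phi,(U_k^\dagger\hat WU_k-\hat W)\phi\rangle\big|\le\|W'\|_\infty\,\langle\phi,(U_k^\dagger YU_k-Y)\phi\rangle .
\]
Now $Y$ commutes with $\cE_\xi$ and $\chi_\xi$, and
\[
\cS^\dagger Y\cS-Y=\sum_{i<k}\frac{4c}{c^2+(p_k-p_i)^2}\le\frac{4(k-1)}c .
\]
Thus $\|[\hat W,U_k]\|\le4(k-1)\|W'\|_\infty/c$. Summing over $k$ proves (\ref{WR}) for $R$.

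To pass to $R_y$, let $P_m$ project onto configurations with exactly $m$ particles to the right of $y$. Freeze the particles to the left of $y$, and apply Lemma~\ref{ext}(b) with $\Omega=(y,\infty)^m$. It shows that, for $z>y$, $R_y\psi$ is a restriction of $R$ applied to the last $m$ variables of $P_m\psi$. Different $m$ give disjoint supports. For $z<y$ the mirror statement holds, with $n-m$ in place of $m$. Adding squared norms gives $\|R_y\|^2\le n$ and (\ref{WR}).

Finally, freezing $x_1,\dots,x_{j-1}$ bounds the contribution of $z>x_{j-1}$ to $\|\Phi_j\|^2$ by $(n-j+1)\|\psi\|^2$. The mirror argument bounds that of $z<x_j$ by $j\|\psi\|^2$.
\end{proof}

For a one-body operator $K$ with kernel $K(y,z)$, define $\Gamma(K)=\chi\sum_jK_j\,\cE$. Equivalently,
\begin{equation}
\langle\phi,\Gamma(K)\psi\rangle=\int dy\,dz\,K(y,z)\int_{\cC_{n-1}}dx\;\overline{\phi(x\cup y)}\,(R_y\psi)(z;x),
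\end{equation}
where $x\cup y$ is the ordered configuration with $y$ inserted. Since $\int dy\,dx\,|\phi(x\cup y)|^2=n\|\phi\|^2$, the Cauchy-Schwarz inequality and Lemma~\ref{slot} give
\begin{align}
\|\Gamma(K)\|&\le n\|K\|_{\rm HS},\label{G1}\\
\big\|[\hat W,\Gamma(K)]-\Gamma([W,K])\big\|&\le2\|K\|_{\rm HS}\min\big(n^{5/2}\|W'\|_\infty/c,\ n^2\|W\|_\infty\big).\label{G2}
\end{align}

We now return to the ring and choose the unit of length so that $\ell=1$ and $L\ge4$. This changes only the constants $C_f$. Constants written $C$ are numerical. Call a kernel \emph{admissible} if it is smooth, vanishes for $|y-z|>1$, and obeys $K(y+L,z+L)=K(y,z)$. Put
\[
\|K\|_*=\sup_y\|K(y,\cdot)\|_{L^2}=\|K\|_{L^2\to L^\infty},\qquad K'=[\partial,K].
\]

Cut the ring into $\lceil L\rceil$ equal arcs $J_\alpha$. Let $I_\alpha$ be $J_\alpha$ enlarged by $1$ on each side, and let $n_\alpha$ count the particles in $I_\alpha$. Each point lies in at most four of the $I_\alpha$. Define $\Gamma(K)=\sum_\alpha\Gamma(1_{J_\alpha}K)$. Here the term $\alpha$ is the operator defined above, acting on the $n_\alpha$ particles in $I_\alpha$, with its output restricted to that arc. By (\ref{G1}),
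\begin{equation}\label{G3}
\|\Gamma(K)\|\le CN\|K\|_* .
\end{equation}
Lemma~\ref{ext}(b), with $\Omega=I_\alpha^n$ and the other particles frozen, shows that on a Bethe state
\begin{equation}\label{onbethe}
\Gamma(K)\Phi=\sum_jK_j\Phi ,
\end{equation}
where the right side is computed from (\ref{bethe}) on $\R^N$. In particular $\Gamma(f(p))=Q_f$.

The dressed charge is obtained by replacing $p^2$ with $h=p^2+V$, acting on $L^2(\R)$:
\begin{equation}\label{Gf}
G_f=\tfrac12\big(\Gamma(K_V)+\Gamma(K_V)^\dagger\big),\qquad K_V=f(\sqrt h)=\int\tilde f(a)\cos(a\sqrt h)\,da .
\end{equation}
It is a sum of operators supported on arcs of length at most $3$. At $V=0$ it equals $Q_f$. As $c\to\infty$, $\cE$ becomes the antisymmetric extension, and $G_f$ becomes a weighted sum of the fermionic occupation numbers of the levels of $h$.

\begin{lemma}\label{kernel}
$K_V$ is admissible, and
\[
\|K_V\|_*\le C_f,\qquad\|K_V-f(p)\|_*\le C_f\|V\|_\infty,\qquad\|K_V'\|_*\le C_f\|V'\|_\infty .
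\]
\end{lemma}

\begin{proof}
The kernel has range at most $1$ because the wave equation has unit propagation speed, as in Ref.~\cite{cgt}. It is smooth because $f$ decays rapidly. Since $V\ge0$, we have $\|u\|_\infty\le\|(1+h)^{1/2}u\|$. This gives the first bound, and also $\|\sin(b\sqrt h)/\sqrt h\|_{L^2\to L^\infty}\le\sqrt2$ for $|b|\le1$. For two nonnegative potentials, Duhamel's formula
\[
\cos(a\sqrt{h_1})-\cos(a\sqrt{h_0})=-\int_0^a\frac{\sin((a-b)\sqrt{h_1})}{\sqrt{h_1}}\,(V_1-V_0)\cos(b\sqrt{h_0})\,db
\]
then gives $\|K_{V_1}-K_{V_0}\|_*\le C_f\|V_1-V_0\|_\infty$. Comparing $V$ with $0$ proves the second bound. Comparing it with its translates proves the third, since $K'$ has kernel $(\partial_y+\partial_z)K$.
\end{proof}

The powers of $n_\alpha$ in our estimates are controlled by the energy, through a local exclusion bound of the kind introduced by Lundholm and Solovej \cite{ls}.

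\begin{lemma}\label{excl}
In every state, $\sum_\alpha\langle n_\alpha^2\min(n_\alpha,c)\rangle\le C(\langle H_{LL}\rangle+N)$.
\end{lemma}

\begin{proof}
Two particles in an interval of width $d$, with Neumann conditions, have ground state energy $d^{-2}e_2(cd)$. The function $e_2$ is increasing and concave, with $e_2(0)=0<e_2(1)$. This energy is thus at least $e_2(1)\min(d^{-2},c/d)$.

On the configurations with $n\ge2$ particles in $I_\alpha$, divide $I_\alpha$ into $\lceil n/2\rceil$ equal cells. Every assignment of the particles to cells contains at least $n/6$ disjoint pairs that share a cell. Keeping only the kinetic and mutual interaction energy of these pairs bounds the energy in $I_\alpha$ below by $C^{-1}n\min(n^2,cn)$. Now sum over $\alpha$. The terms with $n_\alpha=1$ contribute at most $4N$.
\end{proof}

\section{Post-quench dynamics of the dressed charges}

We can now state the main result.

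\begin{theorem}\label{main}
Let $f$ be as in (\ref{f}). There is a constant $C_f$ such that, for all $N$, all $L\ge4\ell$, all $c>0$, every smooth periodic $V\ge0$, every initial state of finite energy and all $t\ge0$,
\begin{align}
\|G_f-Q_f\|&\le C_fN\|V\|_\infty,\label{close}\\
\big|\langle G_f\rangle_t-\langle G_f\rangle_0\big|&\le C_fN\varepsilon\,\frac{\|V'\|_\infty}{c}\,(1+t).\label{drift}
\end{align}
In particular, (\ref{cos}) holds.
\end{theorem}

Inequality (\ref{close}) follows from (\ref{G3}) and Lemma~\ref{kernel}. For (\ref{drift}) we may assume, by density, that the state lies in the domain of $H$. Note that $\langle H_{LL}\rangle_t\le\langle H\rangle_0$ at all times.

The drift will involve the wave function at coincident points. The energy only bounds this by $c^{-1/2}$. The next lemma improves the bound to $c^{-1}$ on average over time. It is an interaction Morawetz estimate in the spirit of Ref.~\cite{morawetz}, with a weight $1/n_\alpha$ that keeps it extensive.

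\begin{lemma}\label{contact}
For $\psi_s=e^{-iHs}\psi_0$,
\begin{equation}
c^2\int_0^tds\sum_\alpha\int_{\partial,\;y\in J_\alpha}\frac{|\psi_s|^2}{n_\alpha}\le CN\varepsilon(1+t).
\end{equation}
\end{lemma}

\begin{proof}
For $c\le1$ the interaction energy suffices, so let $c\ge1$. In this proof we use the normalized symmetric wave function on the torus. With $\delta_{ik}=\delta(x_i-x_k)$, the integral $\int_\partial|\psi|^2$ becomes $2\sum_{i<k}\langle\delta_{ik}\rangle$.

Fix $\alpha$ and drop it from the notation. Choose a smooth $0\le\zeta\le1$, equal to $1$ on $J$ and supported in $I$, with $|\zeta'|,|\zeta''|\le C$. Put
\[
\zeta_i=\zeta(x_i),\quad\rho=\Big(1+\sum_l\zeta_l^2\Big)^{-1/2},\quad u_{ik}=\rho\,\zeta_i\zeta_k,\quad a(r)=\tanh\kappa r,\quad\kappa=c/8 .
\]
Define the vector field $X_i=\sum_{k\ne i}u_{ik}^2\,a(x_i-x_k)$, which obeys $|X_i|\le1_I(x_i)$, and let $M={\rm Im}\int\bar\psi\,X\cdot\nabla\psi$. Let $\tau=\sum_l1_I(x_l)|\partial_l\psi|^2$, and let $E_I=\int\tau+2c\sum_{i<k}\langle1_I(x_i)\delta_{ik}\rangle$ be the local energy. Then $|M|\le E_I+\langle n\rangle$.

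The flow of $X$ preserves $H^1$ and the collision planes. So the virial identity $\dot M=\langle[H,\cA]\rangle$ holds in the sense of forms, where
\[
\cA=X\cdot\nabla+\tfrac12\,{\rm div}X=\sum_{i<k}u_{ik}\,\cA_{ik}\,u_{ik},\qquad\cA_{ik}=2a(r)\partial_r+a'(r).
\]
Here $r=x_i-x_k$ and $\partial_r=(\partial_i-\partial_k)/2$. We bound the contributions of the three terms of $H$.

The potential contributes $-\langle X\cdot\nabla\hat V\rangle\ge-\|V'\|_\infty\langle n\rangle$.

The interaction contributes $2c\sum_{i<k}\langle\delta_{ik}\,\partial_r(X_i-X_k)\rangle$. At $x_i=x_k=y$,
\[
\partial_r(X_i-X_k)=2\kappa u_{ik}^2+\sum_{l\ne i,k}\rho^2\zeta_l^2\,\partial_y\big[\zeta(y)^2a(y-x_l)\big]\ge2\kappa u_{ik}^2-C1_I(y),
\]
because $a'\ge0$. This contribution is therefore at least $4c\kappa\sum_{i<k}\langle u_{ik}^2\delta_{ik}\rangle-CE_I$.

With $\phi=u_{ik}\psi$, the kinetic energy contributes the sum over $i<k$ of
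\begin{equation}\label{kin}
\langle\phi,[-\Delta,\cA_{ik}]\phi\rangle+2\,{\rm Re}\,\big\langle(2\nabla u_{ik}\cdot\nabla+\Delta u_{ik})\psi,\ \cA_{ik}\phi\big\rangle .
\end{equation}
Direct calculation gives
\[
[-\Delta,\cA_{ik}]=-8\partial_ra'\partial_r-2a'''=2\sqrt{a'}\,\big(-4\partial_r^2-2\kappa^2\sech^2\kappa r\big)\sqrt{a'} .
\]
The estimate $|v(r)-v(0)|^2\le|r|\int|v'|^2$ on each half-line implies
\begin{equation}\label{hardy}
2\kappa^2\int\sech^2(\kappa r)\,|v|^2\,dr\le8\kappa|v(0)|^2+3\int|v'|^2\,dr .
\end{equation}
Taking $v=\sqrt{a'}\phi$ shows that the first term of (\ref{kin}) is at least $-16\kappa^2\langle u_{ik}^2\delta_{ik}\rangle$.

For the second term, use $\rho^2\sum_l\zeta_l^2\le1$, $|\nabla\rho|\le C\rho^2$ and $|\Delta\rho|\le Cn\rho^3$. Since $\rho$ depends only on the particles in $I$, these give the pointwise bound
\[
\sum_{i<k}\Big(|\nabla u_{ik}\cdot\nabla\psi|^2+|\psi\,\Delta u_{ik}|^2+|\partial_r(u_{ik}\psi)|^2\Big)\le C\big(\tau+n^2|\psi|^2\big).
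\]
Also, (\ref{hardy}) with $v=\phi$ gives $\|\cA_{ik}\phi\|^2\le C\|\partial_r\phi\|^2+C\kappa\langle u_{ik}^2\delta_{ik}\rangle$. So the second terms of (\ref{kin}) add up to at most $C(E_I+\langle n^2\rangle)$ in absolute value.

Since $4c\kappa-16\kappa^2=c^2/4$, we have shown that
\[
\dot M\ge\frac{c^2}4\sum_{i<k}\langle u_{ik}^2\delta_{ik}\rangle-C\big(E_I+\langle n^2\rangle+\|V'\|_\infty\langle n\rangle\big).
\]
When $x_i=x_k\in J$, we have $u_{ik}^2\ge1/(2n)$. Integrate in time, sum over $\alpha$, and apply Lemma~\ref{excl} with $c\ge1$.
\end{proof}

We next show that $\Gamma$ carries the one-body Heisenberg equation into the many-body one. The error is proportional both to $1/c$ and to the breaking of translation invariance.

\begin{lemma}\label{eom}
Let $K(s)$, $0\le s\le t$, be a smooth family of admissible kernels. Then
\begin{multline}
\Big|\langle\Gamma(K(t))\rangle_t-\langle\Gamma(K(0))\rangle_0-\int_0^t\big\langle\Gamma(\dot K+i[h,K])\big\rangle_s\,ds\Big|\\
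\le\frac{CN\varepsilon(1+t)}{c}\,\sup_s\big(\|K'\|_*+\|V'\|_\infty\|K\|_*\big).
\end{multline}
\end{lemma}

\begin{proof}
We compute the commutator of $\Gamma(K)$ with each part of $H$.

For the potential, apply (\ref{G2}) on each arc. Take $W$ equal to $V$ minus its value at the midpoint on $I_\alpha$, and constant on either side. Then $\|W\|_\infty\le2\|V'\|_\infty$, and
\begin{equation}\label{pot}
\big|\big\langle[\hat V,\Gamma(K)]-\Gamma([V,K])\big\rangle\big|\le\frac Cc\,\|V'\|_\infty\|K\|_*\sum_\alpha\langle n_\alpha^2\min(n_\alpha,c)\rangle .
\end{equation}

For $H_{LL}$, let $\phi$ and $\psi$ be finite combinations of Bethe states, and let $\Phi$ be the continuation of $\psi$. Green's formula, (\ref{onbethe}) and the boundary condition $D_j\phi=c\phi$ give
\[
\langle\phi,[H_{LL},\Gamma(K)]\psi\rangle=\langle\phi,\Gamma([p^2,K])\psi\rangle-\int_\partial\bar\phi\,(D_j-c)\sum_lK_l\Phi .
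\]
By (\ref{ex}), $\sum_lK_l(D_j-c)\Phi$ is odd under $s_j$ and so vanishes on the boundary. Only the commutator of $D_j$ with $\sum_lK_l$ remains:
\begin{equation}\label{green}
\langle\phi,[H_{LL},\Gamma(K)]\psi\rangle=\langle\phi,\Gamma([p^2,K])\psi\rangle-\int_\partial\bar\phi\,(K'_{j+1}-K'_j)\Phi .
\end{equation}

Consider the part of the last integral with $y\in J_\alpha$ and $n_\alpha=n$. Its integrand is $\bar\phi\int K'(y,z)(\Phi_{j+1}-\Phi_j)\,dz$, where by Lemma~\ref{ext}(b) the $\Phi_j$ can be formed from the $n$ particles in $I_\alpha$. There are $n-1$ values of $j$. By Lemma~\ref{slot} and the Cauchy-Schwarz inequality, this part is at most
\[
2n\,\|K'\|_*\,\|1_{n_\alpha=n}\psi\|\,\Big(\int_{\partial,\;y\in J_\alpha,\;n_\alpha=n}|\phi|^2\Big)^{1/2}.
\]
This bound also extends (\ref{green}) to the domain of $H$, for which the Bethe states span a core.

Now set $\phi=\psi$. With $\mu=\min(n,c)$, use $2nab\le(n^2\mu a^2+c^2b^2/\mu)/c$ and $c^2/\mu\le c+c^2/n$. The boundary term is then at most
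\[
\frac{\|K'\|_*}{c}\Big[\sum_\alpha\langle n_\alpha^2\min(n_\alpha,c)\rangle+c\int_\partial|\psi|^2+c^2\sum_\alpha\int_{\partial,\;y\in J_\alpha}\frac{|\psi|^2}{n_\alpha}\Big].
\]
Add (\ref{pot}), integrate in time, and apply Lemmas~\ref{excl} and \ref{contact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K(s)=K_V$, which commutes with $h$. Lemmas~\ref{eom} and \ref{kernel} give (\ref{drift}). Using (\ref{close}) at times $0$ and $t$ then gives (\ref{cos}).
\end{proof}

Suppose that $\langle G_f\rangle_0$ differs from its thermal value by $\delta N$. By (\ref{drift}), that difference cannot be halved until
\begin{equation}\label{life}
1+t\ge\frac{\delta\,c}{2C_f\,\varepsilon\,\|V'\|_\infty},
\end{equation}
whatever the size of the system. It is the force that enters here, and not the depth of the potential, apart from its contribution to the energy.

Lemma~\ref{eom} also gives the shape of the oscillation allowed by the first term of (\ref{cos}). Define
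\begin{equation}\label{Bt}
B_t=\frac12\sum_\pm e^{\pm i\omega x}\,\big(f(p)-f(p\pm\omega)\big)\,\frac{e^{i\Omega_\pm(p)t}-1}{\Omega_\pm(p)},\qquad\Omega_\pm(\lambda)=\omega^2\pm2\omega\lambda .
\end{equation}

\begin{theorem}\label{osc}
Let $V=A(1+\cos\omega x)$ with $0\le A\le1$, and let $L\ge4(\ell+2\omega T)$. For $0\le t\le T$,
\begin{equation}
\big|\langle Q_f\rangle_t-\langle Q_f\rangle_0-A\,{\rm Re}\langle\Gamma(B_t)\rangle_0\big|\le C_{f,\omega,T}\,NA\,\Big(A+\frac\varepsilon c\Big).
\end{equation}
\end{theorem}

\begin{proof}
We have $B_t=\int_0^te^{ip^2s}\,i[\cos\omega x,f(p)]\,e^{-ip^2s}\,ds$. This has a smooth kernel of range at most $\ell+2\omega T$, which we take as the unit of length. It obeys $\dot B_t=i[\cos\omega x,f(p)]+i[p^2,B_t]$. For $K(s)=f(p)+AB_{t-s}$ it follows that
\[
\dot K+i[h,K]=iA^2[\cos\omega x,B_{t-s}].
\]
Both $\|K'\|_*$ and $\|V'\|_\infty\|K\|_*$ are $O(A)$. Apply Lemma~\ref{eom} and (\ref{G3}), and take real parts.
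\end{proof}

At strong repulsion and weak potential, the response is therefore $A$ times a function of time that does not depend on $A$. Its frequencies $\Omega_\pm(\lambda)$ are the energies needed to shift one rapidity by $\pm\omega$. These are the two features reported in Ref.~\cite{bck}, here with an error uniform in $N$ and $L$.

Finally, we show that the second term of (\ref{cos}) is attained. We use a cosine with two periods on the ring, as in Ref.~\cite{bck}.

\begin{theorem}\label{sharp}
Let $N=3$, $L=2\pi$ and $V=A(1+\cos2x)$ with $A=c^{-3/2}$. Start from the Bethe state with quantum numbers $\{-6,0,5\}$. There are $s,\sigma>0$ such that, at $t=sc/A$ and for every $f$ as in (\ref{f}),
\begin{equation}
\lim_{c\to\infty}\big(\langle Q_f\rangle_t-\langle Q_f\rangle_0\big)=\sigma\,\big[f(3)+f(4)-f(0)-f(5)\big].
\end{equation}
\end{theorem}

\begin{proof}
The Bethe equations read $\lambda_j+\pi^{-1}\sum_k\arctan((\lambda_j-\lambda_k)/c)=m_j$, with distinct integers $m_j$. The momentum is $P=\sum_jm_j$. Expanding the arctangent gives
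\[
E=\frac{P^2}3+\frac{\sum_jm_j^2-P^2/3}{\big(1+3/(\pi c)\big)^2}+O(c^{-3}).
\]
The solutions of $\sum_jm_j^2=61$ have absolute values $\{0,5,6\}$ or $\{3,4,6\}$. None has $|P|=3$. Exactly four have $|P|=1$, namely $\pm\{-6,0,5\}$ and $\pm\{-6,3,4\}$. Let $\Pi$ project onto these four states. Their energies equal a common value $E_0$ up to $O(c^{-3})$. Since $|\lambda_j-m_j|\le1$, only finitely many other states can have nearby energies. For large $c$, all other states with $|P|\in\{1,3\}$ therefore lie at least $1/2$ away from $E_0$.

Drop the constant in $V$, and put $W=\cos2x$. As $\hat W$ changes $P$ by $\pm2$, the operator $Z=-(H_{LL}-E_0)^{-1}(1-\Pi)\hat W\Pi$ is bounded uniformly for large $c$. Since $A^2=c^{-3}$,
\[
(H-E_0)(\Pi+AZ)=(\Pi+AZ)\,A\Pi\hat W\Pi+O(c^{-3}).
\]
At $t=sc/A=sc^{5/2}$, Duhamel's formula gives
\begin{equation}\label{eff}
e^{-i(H-E_0)t}\,\Pi=e^{-isc\,\Pi\hat W\Pi}\,\Pi+O(c^{-1/2}).
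\end{equation}

It remains to find $\langle\mu|\hat W|\lambda\rangle$, where $\lambda$ has $P=-1$ and $\mu$ has $P=1$. The derivation of (\ref{green}) applies to $K=e^{2ix}g(p)$ with $g(p)=1/(4p+4)$, acting directly on the plane waves in $\Phi_\lambda$, since no rapidity is near $-1$. Here $[p^2,K]=e^{2ix}$ and $K'=2iK$. The left side of (\ref{green}) is $O(c^{-3})$, and $\Phi_\mu=D_j\Phi_\mu/c$ on the boundary. Hence
\[
c\,\langle\mu|\hat W|\lambda\rangle=i\int_\partial\overline{D_j\Phi_\mu}\;e^{2iy}\,\big(g(p_{j+1})-g(p_j)\big)\Phi_\lambda+O(c^{-2}).
\]
As $c\to\infty$, the normalized functions (\ref{bethe}) tend, term by term, to $(2\pi)^{-3/2}\det[e^{im_ax_b}]$. So $c\,\Pi\hat W\Pi$ converges to a $4\times4$ matrix. For $\{-6,0,5\}\to\{-6,3,4\}$, integration over the third particle selects the common momentum $-6$, and the limiting matrix element has modulus
\[
\frac{4}{2\pi}\,(4-3)\,|g(5)-g(0)|=\frac5{12\pi}\ne0 .
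\]
For small $s>0$, (\ref{eff}) thus transfers a limiting probability $\sigma>0$ to the states $\pm\{-6,3,4\}$. As $f$ is even and bounded, the claim follows.
\end{proof}

For every $\ell>0$ the bracket is nonzero for some $f$, because $\cos3a+\cos4a-1-\cos5a$ does not vanish identically near $a=0$. In this example $\varepsilon$ stays bounded and $A\to0$, yet the charge changes by order one at a time of order $c/A$. The rate $A/c$ in (\ref{cos}) therefore cannot be replaced by one that is $o(A/c)$ as $A\to0$ and $c\to\infty$.

\section{Discussion and open directions}

We have constructed extensive, finite-range quantities that are nearly conserved by the Lieb-Liniger gas in an external potential. Their drift is controlled by the force divided by the coupling. This proves a quantitative form of the suggestion in Ref.~\cite{bck} that a strong but slowly varying potential thermalizes the gas slowly, and it shows that strong repulsion lengthens the time by a further factor of $c$. Unlike the construction of Ref.~\cite{kam}, ours needs no restriction to a low energy subspace and does not deteriorate as the system grows. Unlike the hydrodynamic description, it assumes neither local equilibrium nor a long wavelength.

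The results also separate two time scales. At large $c$ and small $A$, the oscillation of the bare charges comes from the motion of single rapidities, and its frequencies do not involve $A$. The dressing removes this oscillation. The remaining drift requires collisions, and its time scale does involve $A$.

Several questions remain. Equation (\ref{life}) is a lower bound, and the example that attains it is a few-body resonance. For typical states of a large system, the arguments of Refs.~\cite{bddd,fgr} suggest a longer lifetime, which we have not proved. Our charges approximate any even polynomial on a bounded range of rapidities, but we have not controlled the large-rapidity tails of $Q_4,\dots,Q_{10}$ themselves. Proposition~\ref{div} shows that the higher even polynomial charges are already infinite in the trapped initial state. It would also be of interest to turn these bounds into constraints on the bosonic momentum distribution, the quantity measured in Ref.~\cite{weiss}.

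\begin{thebibliography}{99}
\bibitem{weiss} T. Kinoshita, T. Wenger and D. S. Weiss, Nature {\bf 440}, 900 (2006).
\bibitem{ll} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{rigol} M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. {\bf 98}, 050405 (2007).
\bibitem{bck} G. Brandino, J.-S. Caux and R. Konik, arXiv:1301.0308.
\bibitem{kam} G. P. Brandino, J.-S. Caux and R. M. Konik, Phys. Rev. X {\bf 5}, 041043 (2015).
\bibitem{dy} B. Doyon and T. Yoshimura, SciPost Phys. {\bf 2}, 014 (2017).
\bibitem{cbm} X. Cao, V. B. Bulchandani and J. E. Moore, Phys. Rev. Lett. {\bf 120}, 164101 (2018).
\bibitem{cddky} J.-S. Caux, B. Doyon, J. Dubail, R. Konik and T. Yoshimura, SciPost Phys. {\bf 6}, 070 (2019).
\bibitem{bddd} A. Bastianello, A. De Luca, B. Doyon and J. De Nardis, Phys. Rev. Lett. {\bf 125}, 240604 (2020).
\bibitem{fgr} A. J. Friedman, S. Gopalakrishnan and R. Vasseur, Phys. Rev. B {\bf 101}, 180302 (2020); J. Durnin, M. J. Bhaseen and B. Doyon, Phys. Rev. Lett. {\bf 127}, 130601 (2021).
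\bibitem{adhh} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).
\bibitem{sm} F. M. Surace and O. Motrunich, Phys. Rev. Research {\bf 5}, 043019 (2023).
\bibitem{emp} F. H. L. Essler, G. Mussardo and M. Panfil, Phys. Rev. A {\bf 91}, 051602 (2015).
\bibitem{pk} T. Palmai and R. M. Konik, Phys. Rev. E {\bf 98}, 052126 (2018).
\bibitem{gir} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{dorlas} T. C. Dorlas, Commun. Math. Phys. {\bf 154}, 347 (1993).
\bibitem{kormos} M. Kormos, A. Shashi, Y.-Z. Chou, J.-S. Caux and A. Imambekov, Phys. Rev. B {\bf 88}, 205131 (2013).
\bibitem{davies} B. Davies, Physica A {\bf 167}, 433 (1990).
\bibitem{gaudin} M. Gaudin, {\it The Bethe Wavefunction} (Cambridge University Press, 2014), Chap.~4; G. J. Heckman and E. M. Opdam, Ann. of Math. {\bf 145}, 139 (1997).
\bibitem{gutkin} E. Gutkin, Duke Math. J. {\bf 49}, 1 (1982).
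\bibitem{ctw} D. B. Creamer, H. B. Thacker and D. Wilkinson, Phys. Rev. D {\bf 21}, 1523 (1980).
\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. {\bf 17}, 15 (1982).
\bibitem{ls} D. Lundholm and J. P. Solovej, Ann. Henri Poincar\'e {\bf 15}, 1061 (2014).
\bibitem{morawetz} F. Planchon and L. Vega, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42}, 261 (2009); J. Colliander, M. Grillakis and N. Tzirakis, Comm. Pure Appl. Math. {\bf 62}, 920 (2009).
\end{thebibliography}

\end{document}
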